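\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{tikz}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\odd}{\mathrm{odd}}

\title{A Short Proof of the Path Odd-Cover Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ``path odd-cover'' of a graph $G$ expresses $E(G)$ as a symmetric difference of paths in the complete graph on $V(G)$. Borgwardt, Buchanan, Culver, Frederickson, Rombach, and Yoo showed that $\max\{v_{\mathrm{odd}}/2,\, 2\lceil \Delta/2\rceil\}$ paths always suffice, where $\Delta$ is the maximum degree and $v_{\mathrm{odd}}$ counts the vertices of odd degree.

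We give a short, self-contained proof of their theorem. Attaching the odd-degree vertices to two auxiliary vertices reduces the problem to graphs of maximum degree $2$, for which one explicit construction is enough. This replaces the case analysis that makes up most of the original proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A conjecture of Gallai, recorded by Lov\'asz~\cite{lovasz}, asserts that the edge set of a connected $n$-vertex graph can be partitioned into at most $\lceil n/2\rceil$ paths. For partitions into linear forests, Akiyama, Exoo, and Harary~\cite{AEH} conjectured the bound $\lceil (\Delta+1)/2\rceil$, which depends only on the maximum degree $\Delta$. Borgwardt, Buchanan, Culver, Frederickson, Rombach, and Yoo~\cite{BBCFRY} proposed a problem lying between these two, in which paths are added modulo $2$ and may use nonedges of the graph.

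Following~\cite{BBCFRY}, we call a collection of paths in the complete graph on $V(G)$ a \emph{path odd-cover} of $G$ if the edges lying in an odd number of its members are exactly the edges of $G$. The least size of such a collection is denoted $p_2(G)$. Write $\Delta(G)$ for the maximum degree of $G$ and $v_\odd(G)$ for its number of odd-degree vertices. One path changes the parity of at most two degrees and supplies at most two edges at any vertex, so
\[
p_2(G)\geq \max\left\{\frac{v_\odd(G)}{2},\left\lceil\frac{\Delta(G)}{2}\right\rceil\right\}.
\]
The main upper bound of~\cite{BBCFRY} matches this within a factor of $2$, and matches it exactly when there are many odd-degree vertices.

\subsection{Contributions}

The purpose of this paper is to give a simpler proof of that upper bound, which is Theorem~3 of~\cite{BBCFRY}.

\begin{restatable}{thm}{MainBound}\label{thm:main}
Every graph $G$ satisfies
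\[
p_2(G)\leq \max\left\{\frac{v_\odd(G)}{2},\ 2\left\lceil\frac{\Delta(G)}{2}\right\rceil\right\}.
\]
\end{restatable}

The proof in~\cite{BBCFRY} makes all degrees even by adding, modulo $2$, a perfect matching on the odd-degree vertices. It splits the resulting graph into sets of vertex-disjoint cycles, and then odd-covers each set, together with up to two matching edges, by two paths. The difficulty is that the matching edges can meet the cycles in many ways, and that one configuration, a subdivided $K_4$, has to be avoided by choosing the pairs of edges with care. This takes eight lemmas and two corollaries~\cite[Section~3.2]{BBCFRY}. The only other proof we know of is due to Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo~\cite{BDFNY}. They obtain the stronger bound
\begin{equation}\label{eq:stronger}
p_2(G)\leq\max\left\{\frac{v_\odd(G)}{2},\ \left\lceil\frac{v_\odd(G)/2+6\lceil\Delta(G)/2\rceil}{4}\right\rceil\right\}
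\end{equation}
by combining the same treatment of matching edges with a new theorem on Eulerian graphs of maximum degree $4$. We do not reprove~\eqref{eq:stronger}.

Our proof adds no matching. We make all degrees even by joining each odd-degree vertex to one of \emph{two new vertices}, split the resulting graph into sets of vertex-disjoint cycles, and delete the new vertices again. In each set, the deletion opens at most two cycles into paths. These paths are vertex-disjoint from each other and from the remaining cycles, so there are no intersections to analyze and no exceptional configuration.

The ingredients have earlier sources. Lemma~\ref{lem:chain} is the construction of~\cite[Lemma~10]{BBCFRY} for vertex-disjoint cycles, with a path allowed at each end. That construction goes back to work on Birkhoff and partition polytopes~\cite{BR,Borgwardt}, and the statement with two paths is essentially~\cite[Lemma~16]{BBCFRY}, where it is deduced from the case analysis. Lemma~\ref{lem:petersen} is a standard form of Petersen's $2$-factor theorem~\cite{Petersen} (see also~\cite{AABC} and~\cite[Lemma~11]{BBCFRY}), and we include its usual proof. Passing between cycles and paths through an auxiliary vertex is also a familiar device; Glock, K\"uhn, and Osthus~\cite{GKO}, for instance, use it for path decompositions of dense quasirandom graphs. Our contribution is the observation, in Lemma~\ref{lem:auxiliary}, that two such vertices reduce Theorem~\ref{thm:main} to Lemma~\ref{lem:chain}.

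Section~\ref{sec:upperbound} contains the whole proof, and Section~\ref{sec:open} poses a question suggested by it.

\section{The upper bound on \texorpdfstring{$p_2(G)$}{p2(G)}}\label{sec:upperbound}

Graphs are finite and simple unless stated otherwise. A graph is \emph{Eulerian} if all its degrees are even; it need not be connected. We allow one-vertex paths, which have no edges and can be dropped from any odd-cover. If the edge sets of subgraphs $H_1,\dots,H_k$ partition $E(G)$, then pooling their odd-covers, and cancelling repeated paths in pairs, gives
\begin{equation}\label{eq:subadditive}
p_2(G)\leq p_2(H_1)+\dots+p_2(H_k).
\end{equation}
The one theorem we quote is Hall's~\cite{Hall}: a bipartite multigraph with sides $X$ and $Y$ has a matching covering $X$ if $|N(S)|\geq |S|$ for every $S\subseteq X$.

\subsection{Graphs of maximum degree two}

We start with the graphs to which the general problem will be reduced.

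\begin{lem}\label{lem:chain}
If $\Delta(H)\leq 2$ and $v_\odd(H)\leq 4$, then $p_2(H)\leq 2$.
\end{lem}

\begin{proof}
We may assume that $H$ has an edge. Let $C_1,\dots,C_m$ be the components of $H$ other than isolated vertices. Each is a cycle or a path, and at most two are paths, so we can number them in such a way that $C_i$ is a cycle whenever $1<i<m$. Partition the edges of each $C_i$ into two paths $P_i$ and $Q_i$ as follows.
\begin{itemize}
\item If $C_i$ is a cycle, take distinct vertices $x_i,y_i$ on it, and let $P_i$ and $Q_i$ be the two arcs between them.
\item If $C_i$ is a path, take $x_i=y_i$ to be one of its endpoints, let $P_i=C_i$, and let $Q_i$ be the one-vertex path at $x_i$.
\end{itemize}
With $L=\{y_ix_{i+1}:1\leq i<m\}$, put
\[
P=P_1\cup\dots\cup P_m\cup L
\qquad\text{and}\qquad
Q=Q_1\cup\dots\cup Q_m\cup L;
\]
see Figure~\ref{fig:chain}. The paths $P_i$ are vertex-disjoint, $y_1$ is an endpoint of $P_1$, $x_m$ is an endpoint of $P_m$, and every other $P_i$ runs from $x_i$ to $y_i$. Hence $P$ is a path, and for the same reason so is $Q$. The edges of $L$ lie in both paths and each edge of $H$ lies in exactly one, so $P$ and $Q$ odd-cover $H$.
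\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
 vert/.style={draw, fill=black, circle, inner sep=0pt, minimum size=4pt},
 pe/.style={blue, line width=1pt},
 qe/.style={red, dashed, line width=1pt}]
\node[vert] (s1) at (-1.4,0.7) {};
\node[vert] (s2) at (-0.6,0.7) {};
\node[vert, label=below:{$y_1$}] (y1) at (0,0) {};
\node[vert, label=below left:{$x_2$}] (x2) at (1.4,0) {};
\node[vert] (t2) at (2.2,0.7) {};
\node[vert] (b2) at (2.2,-0.7) {};
\node[vert, label=below right:{$y_2$}] (y2) at (3,0) {};
\node[vert, label=below left:{$x_3$}] (x3) at (4.6,0) {};
\node[vert] (t3) at (5,0.7) {};
\node[vert] (u3) at (5.8,0.7) {};
\node[vert] (b3) at (5.4,-0.7) {};
\node[vert, label=below right:{$y_3$}] (y3) at (6.2,0) {};
\node[vert, label=below:{$x_4$}] (x4) at (7.6,0) {};
\node[vert] (e1) at (8.2,0.7) {};
\node[vert] (e2) at (9,0.7) {};
\draw[pe] (s1)--(s2)--(y1);
\draw[pe] (x2)--(t2)--(y2);
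\draw[pe] (x3)--(t3)--(u3)--(y3);
\draw[pe] (x4)--(e1)--(e2);
\draw[qe] (x2)--(b2)--(y2);
\draw[qe] (x3)--(b3)--(y3);
\foreach \src/\dst in {y1/x2, y2/x3, y3/x4}{
  \draw[pe] (\src) to[bend left=10] (\dst);
  \draw[qe] (\src) to[bend right=10] (\dst);
}
\end{tikzpicture}
\caption{The paths $P$ (solid) and $Q$ (dashed) when $H$ consists of two paths and two cycles. The three doubled edges form $L$ and cancel.}
\label{fig:chain}
\end{figure}

\subsection{Two auxiliary vertices}

We first recall how an Eulerian graph splits into sets of vertex-disjoint cycles.

\begin{lem}[Petersen]\label{lem:petersen}
Let $k$ be a positive integer and let $F$ be an Eulerian graph with $\Delta(F)\leq 2k$. Then $E(F)$ can be partitioned into $k$ spanning subgraphs in which every vertex has degree $0$ or $2$.
\end{lem}

\begin{proof}
Partition $E(F)$ into cycles by removing one cycle at a time, and orient each cycle cyclically. Add directed loops until every vertex has indegree and outdegree $k$. Form a bipartite multigraph with vertices $v^+,v^-$ for each $v\in V(F)$ and an edge $u^+v^-$ for each directed edge from $u$ to $v$. It is $k$-regular, so counting the edges at a subset $S$ of one side gives $k|S|\leq k|N(S)|$, and Hall's theorem provides a perfect matching. Removing it and repeating, we partition the edges into $k$ perfect matchings. At each vertex $v$, such a matching selects exactly one outgoing and one incoming edge, and these are either a single loop or two distinct edges of $F$. Discarding the loops gives the required subgraphs.
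\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:auxiliary}
Let $k$ be a positive integer. If $\Delta(G)\leq 2k$ and $v_\odd(G)\leq 4k$, then $p_2(G)\leq 2k$.
\end{lem}

\begin{proof}
Since $v_\odd(G)$ is even and at most $4k$, we can divide the odd-degree vertices into two possibly empty sets $A$ and $B$, each of even size at most $2k$. Obtain $F$ from $G$ by adding a new vertex $a$ with neighborhood $A$ and a new vertex $b$ with neighborhood $B$. Each vertex of $A\cup B$ had odd degree at most $2k-1$ and gains one edge, so $F$ is Eulerian and $\Delta(F)\leq 2k$.

Let $F_1,\dots,F_k$ be the subgraphs given by Lemma~\ref{lem:petersen}, and let $H_i=F_i-\{a,b\}$. The graphs $H_i$ partition $E(G)$ and have maximum degree at most $2$. A vertex of odd degree in $H_i$ must be adjacent in $F_i$ to $a$ or to $b$, and each of these has at most two neighbors in $F_i$. Thus $v_\odd(H_i)\leq 4$. Now $p_2(H_i)\leq 2$ by Lemma~\ref{lem:chain}, and $p_2(G)\leq 2k$ by~\eqref{eq:subadditive}.
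\end{proof}

Note that $a$ and $b$ are deleted before any path is built, so the odd-cover uses only vertices of $G$. It remains to remove any surplus of odd-degree vertices, which we do as in~\cite{BBCFRY}.

\MainBound*

\begin{proof}
We may assume that $G$ has an edge. Let $k=\lceil\Delta(G)/2\rceil$ and $r=\max\{0,\ v_\odd(G)/2-2k\}$. A component containing an odd-degree vertex contains a second one, and deleting the edges of a path between the two lowers $v_\odd$ by $2$ without raising any degree. After $r$ such deletions we have a graph $G'$ with $\Delta(G')\leq 2k$ and $v_\odd(G')\leq 4k$. By~\eqref{eq:subadditive} and Lemma~\ref{lem:auxiliary},
\[
p_2(G)\leq r+p_2(G')\leq r+2k=\max\left\{\frac{v_\odd(G)}{2},\ 2k\right\}.\qedhere
\]
\end{proof}

\section{Future work and open problems}\label{sec:open}

The same reduction can produce larger pieces. Suppose that $\Delta(G)$ and $v_\odd(G)$ are both at most $4\ell$, and run the proof of Lemma~\ref{lem:auxiliary} with $k=2\ell$ and $B=\emptyset$. Each $H_i$ then has at most two odd-degree vertices. Merging the $H_i$ in pairs partitions $E(G)$ into $\ell$ graphs of the kind in the following question, which is a special case of~\cite[Problem~1]{BBCFRY}.

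\begin{prob}
Does every graph $H$ with $\Delta(H)\leq 4$ and $v_\odd(H)\leq 4$ satisfy $p_2(H)\leq 3$?
\end{prob}

The answer is yes when $H$ is Eulerian~\cite{BDFNY}. A positive answer in general would give $p_2(G)\leq 3\ell$ for the graphs $G$ above, whereas~\eqref{eq:stronger} gives $\lceil 7\ell/2\rceil$ when $\Delta(G)=v_\odd(G)=4\ell$.

\end{document}
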